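# A Littlewood–Richardson Rule for Submodule Categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* For a representation-finite artin algebra $\Lambda$, the category of embeddings $(A\subseteq B)$ of $\Lambda$-modules is often wild. We determine which triples $(A,B,B/A)$ occur in it. When the residue field is infinite, the answer is a path rule read off from the Auslander–Reiten quiver; for commutative uniserial rings it becomes the theorem of Green and Klein. For every residue field, the triples form a finitely generated monoid which is described, up to a fixed multiple, by finitely many explicit linear inequalities. For infinite residue fields we also give a recursion which decides whether $A$ embeds into $B$. It shows that $A$ embeds into $B$ as soon as some $A^r$ embeds into $B^r$.

2020 Mathematics Subject Classification: *Primary 16G70, Secondary 16G60, 05E10*

Keywords: *Auslander–Reiten sequences, short exact sequences, Horn inequalities, saturation*

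&nbsp;

Consider a connected artin algebra $\Lambda$, and let $k$ be the residue field of its centre. Ringel and Schmidmeier [RS1] developed the Auslander–Reiten theory of the category $\mathcal S(\Lambda)$ of embeddings $(A\subseteq B)$ of finitely generated modules, and they stressed that it can be wild although $\Lambda$ is representation-finite. Its objects then cannot be listed. Each of them still has a discrete *type*, given by the isomorphism classes of $A$, $B$ and $C=B/A$. We show that the Auslander–Reiten sequences of $\Lambda$ tell us which types occur.

Let $K$ be the free abelian group on the isomorphism classes of indecomposable modules, ordered coefficientwise. A module $M$ has a class $[M]\in K$ which records its indecomposable summands. For $Z$ indecomposable and nonprojective, write the Auslander–Reiten sequence as
$$0\to\tau Z\to\theta Z\to Z\to 0 .$$
A *path* is a sequence $(p_s)_{s\in\mathbb Z}$ in $K$ which is zero for $s<0$ and has a constant value $p_\infty$ for large $s$. Its *steps* are the differences $p_s-p_{s-1}$. Suppose that the coefficient of a nonprojective $Z$ is larger in $p_s$ than in all earlier terms. Then we may *knit*: we subtract $[Z]$, $-[\theta Z]$, $[\tau Z]$ from the steps at the times $s$, $s+1$, $s+2$.

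The *columns* of an indecomposable module $X$ are the paths obtained by repeated knitting from the path whose only step is $[X]$, at time $0$. A *path of shape* $X_1\oplus\dots\oplus X_n$ is a sum of $n$ columns, one for each $X_i$. The main theorem reads as follows (Theorem 4.1, Corollary 4.2).

*Let $\Lambda$ be representation-finite and $k$ infinite. There is an exact sequence $0\to A\to B\to C\to 0$ if and only if some path $p$ of shape $C$ satisfies*
$$p_s\le [B]\ \text{ for all } s\qquad\text{and}\qquad p_\infty=[B]-[A].\tag{$*$}$$

If $k$ is finite, then $(*)$ is still necessary, and it is sufficient for some multiple $(A^N,B^N,C^N)$.

There are only finitely many columns. Hence, for any $k$, *there are finitely many objects in $\mathcal S(\Lambda)$ such that every object has the type of a direct sum of copies of them.* Up to a multiple which depends only on $\Lambda$, the types are characterized by finitely many linear inequalities, which we write down (Theorem 5.2).

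No multiple is needed if $k$ is infinite and the factor module is not prescribed. Let $\theta^-Y$ and $\tau^-Y$ be the middle term and the end term of the Auslander–Reiten sequence starting in $Y$. Put $E_{-2}=E_{-1}=0$ and
$$E_s=\max\{\,E_{s-1},\ [A]-[B]+\theta^-E_{s-1}-\tau^-E_{s-2}\,\}.$$
*Then $A$ embeds into $B$ if and only if no injective module occurs in any $E_s$. In particular, if $A^r$ embeds into $B^r$ for some $r\ge1$, then $A$ embeds into $B$* (Theorem 6.2, Corollary 6.3).

The model for these results is the case of a commutative uniserial ring of length $n$. Here $\mathcal S(\Lambda)$ has been classified for $n\le 6$, see [RS3] and the recent paper [S], and it is wild for $n\ge7$ [RS2]. For all $n$, Green and Klein showed that a type occurs exactly when the corresponding Littlewood–Richardson coefficient is nonzero ([Kl], [M, Chapter II]). Finite generation was deduced from invariant theory, see [Z]. Horn's inequalities and saturation are due to Klyachko [Ky] and to Knutson and Tao [KT].

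For representation-directed algebras, Ringel's Hall polynomials [R] can be used to test any single triple. To our knowledge, the general rule and the finite generation proved here are new even for the class of Dynkin quivers. Kerkmann and Reineke [KR] gave a numerical criterion for the existence of an embedding $A^r\to B^r$ for some $r$. They observed that $r=1$ can fail for wild quivers, and left the general Dynkin case open. Corollary 6.3 settles that case over infinite fields. We do not prove an analogue of the Knutson–Tao theorem with all three terms prescribed.

Several ideas in the proofs are borrowed.

- The form of the rule comes from Littelmann's paths [L] and Nakajima's monomials [N1]. Section 7 makes the connection precise.
- The proof that $(*)$ is necessary adapts Green's argument to radical layers of functors, as studied by Igusa and Todorov [IT] and Iyama [I]. The recursion above is related to Iyama's ladders.
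- The proof of sufficiency cancels common summands by a generic perturbation, as Bongartz [B] does. The restriction on the order of cancellation resembles the one known for Betti numbers over local rings [RoS].

*Notation:* We work in a slightly wider setting. Let $R$ be a commutative complete local noetherian ring with residue field $k$, and $\Lambda$ an $R$-algebra which is finitely generated as an $R$-module. By $\ell$ we denote length over $R$. Maps are composed from right to left.

We fix a full subcategory $\mathcal C$ of $\operatorname{mod}\Lambda$, closed under extensions and direct summands, which has Auslander–Reiten sequences in the sense of [AS]. Thus every indecomposable object has a sink map and a source map, every nonprojective one ends an Auslander–Reiten sequence, and every noninjective one starts such a sequence. Projectivity and injectivity are relative to $\mathcal C$. For artinian $R$, examples are $\operatorname{mod}\Lambda$, every extension-closed subcategory of finite type [AS], and every submodule category [RS1, Theorem 2.5].

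From now on, all objects belong to $\mathcal C$, and $K$ is formed from the indecomposables of $\mathcal C$. The coefficient of $Y$ in $x\in K$ is $x(Y)$, and maxima are taken coefficientwise. The radical of $\mathcal C$ is $\mathfrak r$, and $\mathfrak r^n=\operatorname{Hom}$ for $n\le0$.

## 1. Paths and Knitting

This section collects the standard facts which we need, compare [ARS], and fixes the notation for paths.

For $Y$ indecomposable, let $d_Y=\ell(\operatorname{End}Y/\mathfrak r(Y,Y))$, and let $\nu_Y\colon Y\to\theta^-Y$ be the source map. We put $\tau^-Y=0$ if $Y$ is injective. For $Z$ indecomposable nonprojective, $\mu_Z\colon\theta Z\to Z$ is the sink map. We regard $\theta,\tau,\theta^-,\tau^-$ also as endomorphisms of $K$, with $\theta$ and $\tau$ vanishing on projectives.

Functors on $\mathcal C$ are contravariant and $R$-linear. We call $F$ *small* if it has a finite filtration whose factors are simple functors $S_Z=\operatorname{Hom}(-,Z)/\mathfrak r(-,Z)$ with $Z$ nonprojective. Then $[F]\in K$ denotes the sum of the corresponding classes $[Z]$.

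**Lemma 1.1.** (Sink and source maps) *Let $Y,Z$ be indecomposable, with $Z$ nonprojective.*

1. *For $n\ge1$ we have $\mathfrak r^n(-,Z)=\mu_Z\,\mathfrak r^{n-1}(-,\theta Z)$ and $\mathfrak r^n(Y,-)=\mathfrak r^{n-1}(\theta^-Y,-)\,\nu_Y$.*
2. *The kernel of $\operatorname{Ext}^1(\mu_Z,A)$ has length $d_{\tau Z}\,[A](\tau Z)$.*
3. *If $F$ is small, the lengths of $F(Y)$, $F(\theta^-Y)$, $F(\tau^-Y)$ are $d_Y$ times the coefficients of $Y$ in $[F]$, $\theta[F]$, $\tau[F]$, respectively.*

*Proof:* Part 1 is the factorization property of sink and source maps. By the long exact sequence, the kernel in part 2 is isomorphic to $\operatorname{Hom}(\tau Z,A)/\mathfrak r(\tau Z,A)$. In part 3 we may take $F=S_Z$. The assertion then follows from $d_Z=d_{\tau Z}$ and
$$d_Z\,[\theta^-Y](Z)=\ell\big(\mathfrak r(Y,Z)/\mathfrak r^2(Y,Z)\big)=d_Y\,[\theta Z](Y).\qquad∎$$

The *defect* of an exact sequence $0\to A\to B\to C\to0$ is the cokernel $F$ of $\operatorname{Hom}(-,B)\to\operatorname{Hom}(-,C)$. It is a subfunctor of $\operatorname{Ext}^1(-,A)$, so it vanishes on projectives. It is small exactly when $\sum_Y\ell F(Y)$ is finite.

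**Lemma 1.2.** (The class of the defect)

1. *If $F$ is small, then $[A]-[B]+[C]=(1-\theta+\tau)[F]$.*
2. *Let $R$ be artinian. If $[A]-[B]+[C]=(1-\theta+\tau)E$ and no projective occurs in $E$, then $F$ is small and $[F]=E$.*

*Proof:* 1. For a functor with a finite resolution by representable functors, form the alternating sum of the representing objects in $K$. It is well defined by Schanuel's lemma and additive by the horseshoe lemma. Its value is $[A]-[B]+[C]$ on $F$, and $(1-\theta+\tau)[Z]$ on $S_Z$.

2\. The linear form $[M]\mapsto\ell\operatorname{Hom}(Y,M)$ takes $[A]-[B]+[C]$ to $\ell F(Y)$, and $(1-\theta+\tau)[Z]$ to $\ell S_Z(Y)$. Hence $\ell F(Y)=d_YE(Y)$. ∎

*Definitions:* The steps of a path $p$ are denoted by $\dot p_s=p_s-p_{s-1}$. For $Z$ indecomposable nonprojective and $s\ge0$, let $w^{Z,s}$ be the path whose only nonzero steps are $[Z],-[\theta Z],[\tau Z]$, at the times $s,s+1,s+2$. We call $(Z,s)$ a *record* of $p$ if $p_s(Z)>p_r(Z)$ for all $r<s$. *Knitting* at this record replaces $p$ by $p-w^{Z,s}$.

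A *graded object* is an object with a finite decomposition $U=\bigoplus_{s\ge0}U_s$. Its path $\pi U$ has the steps $[U_s]$. Unless a grading is specified, an object lies in degree $0$. For $X$ indecomposable, the set $\mathcal P(X)$ of *columns* consists of $\pi X$ and all paths obtained from it by repeated knitting. Paths of shape $C$ are sums of columns, as above.

*Example.* Let $\Lambda$ be commutative uniserial of length $4$, and let $x_i$ be the class of the indecomposable module of length $i$. The module of length $2$ has six columns, with the following steps:
$$(x_2),\qquad (0,\,x_1+x_3,\,-x_2),\qquad (0,\,x_3,\,0,\,-x_1),\qquad(0,\,x_1,\,x_4,\,-x_3),$$
$$(0,\,0,\,x_2+x_4,\,-x_1-x_3),\qquad(0,\,0,\,x_4,\,0,\,-x_2).$$

## 2. The Path of an Exact Sequence

We attach a path satisfying $(*)$ to each exact sequence with small defect. For use in Section 7, we allow $C=C_0\oplus C_1$ to be graded in degrees $0$ and $1$.

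Filter $\operatorname{Hom}(-,C)$ by the subfunctors
$$P^s=\mathfrak r^s(-,C_0)\oplus\mathfrak r^{s-1}(-,C_1).$$
Then $P_C=\bigoplus_sP^s/P^{s+1}$ is a graded functor on the category with morphism spaces $\bigoplus_n\mathfrak r^n/\mathfrak r^{n+1}$. A *layering* of $C$ is a graded factor $G=\bigoplus_s G_s$ of $P_C$ which has finite length and vanishes on projectives. Each $G_s$ is then a small semisimple functor on $\mathcal C$. The *path of $G$* is
$$p=\pi C-\sum_{Z,s}[G_s](Z)\,w^{Z,s},\qquad\text{so that}\qquad \dot p_s=[C_s]-[G_s]+\theta[G_{s-1}]-\tau[G_{s-2}].$$

**Lemma 2.1.** (Negative steps) *Let $p$ be the path of a layering $G$ of $C$.*

1. *If $G\neq0$, then $p$ has a last nonzero step, and this step is $\le0$.*
2. *If $\dot p_t(Y)<0$, then $t\ge2$ and $Y=\tau Z$ for some $Z$. Moreover, $p+w^{Z,t-2}$ is the path of a layering of $C$ of smaller length.*

*Proof:* 1. Let $s$ be maximal with $G_s\ne0$. Then $\dot p_{s+2}=-\tau[G_s]\neq0$, and the later steps vanish.

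2\. Consider the complex
$$G_{t-2}(\tau^-Y)\xrightarrow{\ \alpha\ }G_{t-1}(\theta^-Y)\xrightarrow{\ \beta\ }G_t(Y),$$
where $\beta$ is induced by $\nu_Y$, and $\alpha$ by the sink map of $\tau^-Y$ if this object is nonzero. By part 1 of Lemma 1.1, the cokernel of $\beta$ is a factor of $\operatorname{Hom}(Y,C_t)/\mathfrak r(Y,C_t)$. So it has length at most $d_Y[C_t](Y)$. Taking the alternating sum of lengths and using part 3 of Lemma 1.1, we get
$$d_Y\,\dot p_t(Y)\ \ge\ -\ell(\operatorname{Ker}\alpha).$$
Hence $\operatorname{Ker}\alpha\neq0$, and in particular $Z=\tau^-Y\neq0$ and $t\ge2$. A nonzero element of $\operatorname{Ker}\alpha$ is annihilated by $\mu_Z$, hence by all morphisms of positive degree. It generates a graded subfunctor $S_Z$ of $G$, concentrated in degree $t-2$. The factor $G/S_Z$ has the required path. ∎

**Proposition 2.2.** (Layerings can be knitted) *If $C$ lies in degree $0$, then the path $p$ of any layering $G$ of $C$ has shape $C$.*

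*Proof:* Suppose that $C=C'\oplus C''$, and let $G'$ be the image of $P_{C'}$ in $G$. Then $G'$ and $G/G'$ are layerings of $C'$ and $C''$, and their paths add up to $p$. So we may assume that $C$ is indecomposable.

We use induction on the length of $G$. For $G=0$ we have $p=\pi C$. Otherwise Lemma 2.1 provides a step with a negative coefficient $\dot p_t(\tau Z)$, and we choose $t$ minimal. By the same lemma and by induction, $q=p+w^{Z,t-2}$ is a column. All steps of $q$ up to time $t-2$ are $\ge0$, and $\dot q_{t-2}(Z)>0$. Thus $(Z,t-2)$ is a record of $q$, and knitting there gives $p$. ∎

**Proposition 2.3.** (The path stays below the middle term) *Let $0\to A\to B\to C\to0$ be exact with small defect $F$, and let $F^s$ be the image of $P^s$ in $F$. Then $\bigoplus_sF^s/F^{s+1}$ is a layering of $C$, and its path $p$ satisfies $(*)$.*

*Proof:* A power of $\mathfrak r$ annihilates $F$, so $F^s=0$ for large $s$. We therefore obtain a layering with $p_\infty=[C]-(1-\theta+\tau)[F]$. By Lemma 1.2, this equals $[B]-[A]$.

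For $s\ge0$ we have
$$p_\infty-p_s=[C_{s+1}]-[F^{s+1}]+\theta[F^s]-\tau[F^{s-1}].$$
Given an indecomposable $Y$, consider the complex
$$F^{s-1}(\tau^-Y)\to F^s(\theta^-Y)\to F^{s+1}(Y).$$
As before, the cokernel of the second map has length at most $d_Y[C_{s+1}](Y)$. Since $F\subseteq\operatorname{Ext}^1(-,A)$, part 2 of Lemma 1.1 bounds the length of the kernel of the first map by $d_Y[A](Y)$. The alternating sum of lengths now yields $(p_\infty-p_s)(Y)\ge-[A](Y)$. This says that $p_s(Y)\le[B](Y)$. ∎

## 3. Flexible Sequences

To pass from paths back to exact sequences, we compose Auslander–Reiten sequences and cancel common summands. Cancellation requires changing the monomorphism while keeping the isomorphism class of its cokernel. The following notion makes this possible.

*Definitions:* For graded objects $U,V$, the *admissible* maps $U\to V$ are the elements of
$$H(U,V)=\bigoplus_{r,s}\mathfrak r^{\,r-s}(U_r,V_s).$$
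There is no condition on the components with $r\le s$. Compositions of admissible maps are admissible.

Fix a graded object $T$ in degrees $0$ and $1$. In this section, $C$ always denotes a graded direct summand of a sum of copies of $T$. An exact sequence
$$0\to U\xrightarrow{f}V\xrightarrow{g}C\to0$$
with graded terms is *flexible* if $f$ and $g$ are admissible and the map $H(V,T)\to H(U,T)$, $x\mapsto xf$, is onto. In that case $H(V,C)\to H(U,C)$ is onto as well. The *path* of the sequence is $\pi V-\pi U$.

A path $p$ is *realizable for $C$* if $Np$ is the path of a flexible sequence ending in $C^N$ for some $N\geq 1$, **where $N=1$ is required if $k$ is infinite**.

The sequence $0\to0\to C\to C\to0$ realizes $\pi C$. Direct sums of flexible sequences are flexible. Hence a sum of paths realizable for $C'$ and $C''$ is realizable for $C'\oplus C''$.

**Lemma 3.1.** (Perturbation) *Let $0\to U\xrightarrow fV\xrightarrow gC\to0$ be flexible. Suppose that $U=U'\oplus U''$ and $V=V'\oplus V''$ as graded objects, and that there is an admissible bijection $u\colon U''\to V''$. Then for some $N\ge1$ there is a flexible sequence $0\to U^N\to V^N\to C^N\to0$ whose first map has a bijective component $(U'')^N\to(V'')^N$. If $k$ is infinite, one can take $N=1$.*

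*Proof:* Extend $u$ by zero to a map $U\to V$, and put $f_z=f+zu$ for an indeterminate $z$.

*Step 1.* Let $S$ be the localization of $R[z]$ at the set $1+zR[z]$. Then $z$ lies in the Jacobson radical of $S$, and $S/zS=R$. The map
$$H(V,T)\otimes_RS\to H(U,T)\otimes_RS,\qquad x\mapsto xf_z,\tag{1}$$
is onto modulo $z$, hence onto by Nakayama's lemma. The same holds with $C$ in place of $T$. Choose $g'\in H(V,C)\otimes S$ with $g'f_z=gu$, and put $g_z=g-zg'$. Then $g_zf_z=0$, so we have a complex
$$0\to U\otimes S\xrightarrow{f_z}V\otimes S\xrightarrow{g_z}C\otimes S\to0.\tag{2}$$
Multiplication by $z$ is injective on its terms, and the complex is exact modulo $z$. Hence $z$ acts surjectively on the homology, and (2) is exact by Nakayama's lemma.

*Step 2.* All modules involved are finitely generated. So there is $h\in1+zR[z]$ such that already over $R[z,h^{-1}]$ the map (1) is onto and the sequence (2) is defined and exact.

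The component $U''\to V''$ of $f_z$ has the form $u(z-\psi)$ with $\psi\in\operatorname{End}U''$. Let $\chi\in R[z]$ be monic with $\chi(\psi)=0$. Then $z-\psi$ divides $\chi(z)$, so this component is bijective wherever $\chi(z)$ is a unit.

*Step 3.* Choose a monic polynomial $q\in R[z]$ of degree $N\ge1$ whose image in $k[z]$ is prime to that of $h\chi$. If $k$ is infinite, we take $q$ linear. The ring $R'=R[z]/(q)$ is free of rank $N$ over $R$, and $h\chi$ is a unit in it.

Multiplication by $q$ is injective on $C\otimes R[z,h^{-1}]$, so reduction modulo $q$ keeps (2) exact. We obtain an exact sequence $0\to U^N\to V^N\to C^N\to0$ with admissible maps and with the required bijective component. The map $H(V^N,T)\to H(U^N,T)$ arises from (1) by tensoring over $R[z,h^{-1}]$ with $\operatorname{Hom}_R(R',R)$. Hence it is onto. ∎

**Lemma 3.2.** (Matching summands) *Let $p$ be realizable for $C$, let $t\ge0$, and put $M_s=\max_{r\le s}p_r$. Then $p$ is realized by a flexible sequence $0\to U\xrightarrow fV\xrightarrow gC^N\to0$ with graded decompositions $U=U'\oplus U''$ and $V=V'\oplus V''$ such that:*

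1. *$U''$ and $V''$ lie in degrees $\le t$, and the component $U''\to V''$ of $f$ is bijective;*
2. *$[V'_{\le s}]=NM_s$ for $s\le t$, and $[U'_{\le t}]=N(M_t-p_t)$.*

*Proof:* Start with any realization, with path $Np$, and decompose all $U_s$ and $V_s$ into indecomposables. For $s=0,\dots,t$ in turn, match as many summands of $V_s$ as possible with isomorphic summands of $U_{\le s}$ which are still unmatched.

We claim that after stage $s$ the unmatched parts of $V_{\le s}$ and $U_{\le s}$ have the classes $NM_s$ and $N(M_s-p_s)$. Indeed, by induction the summands of $U$ available at stage $s$ have class $N(M_{s-1}-p_{s-1})+[U_s]$. So the unmatched part of $V_s$ has class $N\max\{0,\,p_s-M_{s-1}\}=N(M_s-M_{s-1})$, which proves the claim.

Let $U''$ and $V''$ be the matched parts. The matching never lowers the degree, so it defines an admissible bijection $U''\to V''$. Now apply Lemma 3.1. ∎

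**Proposition 3.3.** (Knitting preserves realizability) *If $p$ is realizable for $C$ and $(Z,s)$ is a record of $p$, then $p-w^{Z,s}$ is realizable for $C$.*

*Proof:* Take the sequence of Lemma 3.2 with $t=s$. Since $(Z,s)$ is a record, $Z$ is not a summand of $U'_{\le s}$, and $V'_s$ has a summand $W=Z^N$. Write $V=V^\circ\oplus W$ with $V''\subseteq V^\circ$, and let $f^\circ$ and $f_W$ be the components of $f$.

*Step 1.* Let $\phi\colon U''\to V''$ be the bijective component of $f$, and put $\gamma=(f_W|_{U''})\,\phi^{-1}\colon V''\to W$. This map is admissible, because $V''$ lies in degrees $\le s$. Regarded as an endomorphism of $V$, it has square zero. Replacing $f,g$ by $(1-\gamma)f$ and $g(1+\gamma)$, we keep the sequence flexible and achieve that $f_W$ vanishes on $U''$.

Now the restriction of $f_W$ to $U_r$ lies in $\mathfrak r$ for $r\le s$, and in $\mathfrak r^{r-s}$ for $r>s$.

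*Step 2.* Let $0\to\tau W\xrightarrow{\nu}\theta W\xrightarrow{\mu}W\to0$ be the sum of $N$ copies of the Auslander–Reiten sequence. Place $\theta W$ in degree $s+1$ and $\tau W$ in degree $s+2$, so that $\nu$ and $\mu$ are admissible. By Step 1 and Lemma 1.1, we have $f_W=\mu f'$ with $f'\colon U\to\theta W$ admissible.

The map $\rho=1\oplus\mu\colon V^\circ\oplus\theta W\to V$ is onto, with kernel $\nu(\tau W)$. We obtain an exact sequence with admissible maps
$$0\to U\oplus\tau W\xrightarrow{\ \hat f\ }V^\circ\oplus\theta W\xrightarrow{\ g\rho\ }C^N\to0,\qquad \hat f=\begin{pmatrix}f^\circ&0\\ f'&\nu\end{pmatrix}.$$
Its path is $N(p-w^{Z,s})$, and $\rho\hat f=(f,0)$.

*Step 3.* It remains to check flexibility. Let $(x,y)\colon U\oplus\tau W\to T$ be admissible. The component of $y$ with target $T_i$ lies in $\mathfrak r^{s+2-i}$, and $s+2-i\ge1$. By Lemma 1.1, $y=y'\nu$ with $y'$ admissible. Since the original sequence is flexible, $x-y'f'=x'f$ with $x'$ admissible. Then
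$$(x,y)=\big(x'\rho+(0,y')\big)\hat f.\qquad∎$$

**Proposition 3.4.** (Cancellation) *If $p$ is realizable for $C$ and satisfies $(*)$, then there is an exact sequence $0\to A^N\to B^N\to C^N\to0$ for some $N\geq1$, with $N=1$ if $k$ is infinite.*

*Proof:* Apply Lemma 3.2 with $t$ at least as large as all degrees occurring in the given realization. We have $V=V'\oplus f(U'')$. Factoring out $U''$ and $f(U'')$ gives an exact sequence
$$0\to U'\to V'\to C^N\to0,\qquad [V']=N\max_sp_s\le N[B].$$
Write $B^N\cong V'\oplus W$ and add the identity of $W$ to the first map. The new first term has class $N([B]-p_\infty)=N[A]$. ∎

## 4. The Littlewood–Richardson Rule

We combine the two constructions. The theorem needs no finiteness assumption on $\mathcal C$.

**Theorem 4.1.** (Existence of short exact sequences) *Let $A,B,C$ be objects in $\mathcal C$.*

1. *If there is an exact sequence $0\to A\to B\to C\to0$ with small defect, then some path of shape $C$ satisfies $(*)$.*
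2. *If some path of shape $C$ satisfies $(*)$, then there is an exact sequence $0\to A^N\to B^N\to C^N\to0$ for some $N\ge1$. If $k$ is infinite, one can take $N=1$.*

*Proof:* Part 1 follows from Propositions 2.2 and 2.3. For part 2, take $T=C$ in Section 3. By Proposition 3.3, the columns of the summands of $C$ are realizable. Hence so are all paths of shape $C$, and Proposition 3.4 applies. ∎

**Corollary 4.2.** (The rule for artin algebras) *Let $R$ be artinian and $k$ infinite. Assume that $\operatorname{Hom}(Y,C)\neq0$ for only finitely many indecomposables $Y$; this holds whenever $\mathcal C$ has finite type. Then there is an exact sequence $0\to A\to B\to C\to0$ if and only if some path of shape $C$ satisfies $(*)$.*

*Proof:* Every exact sequence ending in $C$ has small defect. ∎

Besides the representation-finite algebras, this covers preprojective end terms over any hereditary artin algebra.

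*Example.* The inequalities in $(*)$ cannot be dropped. Let $\Lambda$ be commutative uniserial of length $2$. The simple module has two columns, with steps $(x_1)$ and $(0,x_2,-x_1)$. Their sum $p$ ends in $x_2=[\Lambda]$. But $p_0=x_1\not\le[\Lambda]$, in accordance with the fact that $\Lambda$ is not semisimple.

*Example.* Some condition on $k$ is needed for $N=1$. For the three-subspace quiver, let $B$ be a plane with three distinct lines, and put $A=(k;0,0,0)$ and $C=(k;k,k,k)$. An exact sequence $0\to A\to B\to C\to0$ requires a fourth line, so it exists exactly when $|k|>2$.

## 5. The Monoid of Types

Here $R$ is artinian, $k$ is arbitrary, and $\mathcal C$ has only finitely many indecomposables. Let $\mathcal E\subseteq K^3$ be the set of *types* $([A],[B],[C])$ of short exact sequences. It is a monoid under direct sums.

**Lemma 5.1.** (Finiteness of columns) *Each set $\mathcal P(X)$ is finite.*

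*Proof:* Suppose that a column arises by knitting at $(Z_1,s_1),\dots,(Z_n,s_n)$. It is realized by a sequence ending in some $X^N$. By Lemma 1.2, the defect of this sequence has class $N\sum_i[Z_i]$. As the defect is a factor of $\operatorname{Hom}(-,X)^N$, the number $n$ is at most the length of $\operatorname{Hom}(-,X)$. Since each path has only finitely many records, the assertion follows. ∎

Choose $h$ such that all columns are constant from time $h$ on. Let $\lambda_0\le\lambda_1\le\dots\le\lambda_h$ be real linear forms on $K$, compared by their values on indecomposables. Such a chain $\lambda$ defines a linear inequality for triples $(a,b,c)$:
$$\lambda_0(b)\ \le\ \lambda_h(a)+\sum_Xc(X)\max_{p\in\mathcal P(X)}\ \sum_{s=0}^h\lambda_s(\dot p_s).\tag{$H_\lambda$}$$

**Theorem 5.2.** (Finite generation and Horn-type inequalities) *The monoid $\mathcal E$ is finitely generated. There is a number $N\ge1$, depending only on $\mathcal C$, such that the following are equivalent for $a,b,c\ge0$ in $K$.*

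1. *Some positive multiple of $(a,b,c)$ lies in $\mathcal E$.*
2. *The triple $N(a,b,c)$ lies in $\mathcal E$.*
3. *All inequalities $(H_\lambda)$ hold.*

*In condition 3, a fixed finite set of chains $\lambda$ suffices.*

*Proof:* *Step 1.* Consider the following system in nonnegative unknowns $a,b,c$ and $n_{X,p}$, where $p\in\mathcal P(X)$:
$$c(X)=\sum_pn_{X,p},\qquad \sum_{X,p}n_{X,p}\,p_s\le b\quad(0\le s<h),\qquad \sum_{X,p}n_{X,p}\,p_h=b-a.\tag{3}$$
It is finite by Lemma 5.1. So the triples $(a,b,c)$ which extend to a real solution form a rational polyhedral cone $\Sigma$. By Theorem 4.1, $\mathcal E\subseteq\Sigma$. Conversely, a lattice point of $\Sigma$ extends to a rational solution. Clearing denominators and using Theorem 4.1 again, we see that a multiple of this point lies in $\mathcal E$.

*Step 2.* It follows that $\Sigma$ is spanned by a finitely generated submonoid $\mathcal E_0\subseteq\mathcal E$. The monoid $\Sigma\cap K^3$ is a finite union of translates of $\mathcal E_0$. Thus its monoid algebra is a finite module over the noetherian ring $\mathbb Q[\mathcal E_0]$, and so is the submodule $\mathbb Q[\mathcal E]$. Hence $\mathcal E$ and $\Sigma\cap K^3$ are finitely generated. Choose $N$ such that $N$ times each generator of $\Sigma\cap K^3$ lies in $\mathcal E$. Then conditions 1 and 2 both mean that $(a,b,c)\in\Sigma$.

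*Step 3.* Let $Q$ be the Minkowski sum of the polytopes $c(X)\cdot\operatorname{conv}\mathcal P(X)$. Membership in $\Sigma$ means that some $p\in Q$ satisfies $p_s\le b$ for $s<h$ and $p_h=b-a$. By Farkas' lemma, this holds if and only if
$$\max_{p\in Q}\Big(\sum_{s<h}\eta_s(b-p_s)+\lambda_h(p_h-b+a)\Big)\ge0$$
for all linear forms $\lambda_h$ and $\eta_0,\dots,\eta_{h-1}\ge0$. Put $\lambda_s=\lambda_{s+1}-\eta_s$. Summation by parts turns the expression in brackets into $\sum_s\lambda_s(\dot p_s)+\lambda_h(a)-\lambda_0(b)$. This gives $(H_\lambda)$.

Finally, the cone of all chains is a finite union of polyhedral cones on each of which all the maxima in $(H_\lambda)$ are linear in $\lambda$. It suffices to test generators of these cones. ∎

*Remark:* For commutative uniserial rings one can take $N=1$, by [Kl] and [KT]. We do not know whether this holds for every representation-finite algebra over an algebraically closed field.

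## 6. Factor Modules and Submodules

If only two terms of the sequence are prescribed, there is a best way to knit: remove at each time exactly what exceeds $[B]$. In this section $R$ is artinian, $k$ is infinite, and $\mathcal C=\operatorname{mod}\Lambda$.

**Theorem 6.1.** (A criterion for factor modules) *Assume that $\operatorname{Hom}(Y,C)\ne0$ for only finitely many indecomposables $Y$. Put $E_{-2}=E_{-1}=0$ and*
$$E_s=\max\{\,E_{s-1},\ [C]-[B]+\theta E_{s-1}-\tau E_{s-2}\,\}.$$
*Then $C$ is a factor module of $B$ if and only if no projective module occurs in any $E_s$. If $\mathfrak r^{h+1}(-,C)=0$, it suffices to test $E_h$.*

*Proof:* The functor $\operatorname{Hom}(-,C)$ has finite length, so such an $h\ge0$ exists. For $g\colon B\to C$, define $D_s(g)\in K$ by
$$d_Y\,D_s(g)(Y)=\ell\operatorname{Cok}\big(\operatorname{Hom}(Y,B)\to\operatorname{Hom}(Y,C)/\mathfrak r^{s+1}(Y,C)\big).$$
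Then $D_s(g)=0$ for $s<0$, and $D_s(g)=D_h(g)$ for $s\ge h$. The map $g$ is onto exactly when no projective occurs in $D_h(g)$.

*Step 1. For any two maps $g,g'\colon B\to C$ there is a map $g''$ with $D_s(g'')\le D_s(g)$ and $D_s(g'')\le D_s(g')$ for all $s$.*

A finitely generated $R[z]$-module $M$ has a finite filtration whose factors are $k[z]$-modules. Let $\rho$ be the sum of their ranks. For $\xi\in R$, the lengths of the cokernel and the kernel of $z-\xi$ on $M$ differ by $\rho$, and the kernel vanishes for $\xi$ outside finitely many residue classes. Thus $\ell(M/(z-\xi)M)\ge\rho$, with equality outside these classes.

Apply this to the finitely many cokernels defined by $g+z(g'-g)$. Then $g''=g+\xi(g'-g)$ has the required property for suitable $\xi$.

*Step 2. If no projective occurs in $E_t$, there is a map $g_t\colon B\to C$ with $D_t(g_t)\le E_t$.*

Starting from $\pi C$, knit $(E_s-E_{s-1})(Z)$ times at $(Z,s)$, for all $Z$ and for $s=0,\dots,t$ in turn. We check that each knitting takes place at a record. Before stage $s$, the terms of the path at times $<s$ are $\le[B]$, and the term at time $s$ is
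$$x=[C]-E_{s-1}+\theta E_{s-1}-\tau E_{s-2}.$$
The recursion says that $E_s-E_{s-1}=\max\{0,\,x-[B]\}$. So we knit at $(Z,s)$ exactly as long as the coefficient of $Z$ exceeds $[B](Z)$.

By Proposition 3.3, with $T=C$, the resulting path $p$ is realizable, and $p_s\le[B]$ for $s\le t$. Take the sequence $0\to U\xrightarrow fV\xrightarrow gC\to0$ of Lemma 3.2. By Lemma 1.2, its defect $F$ has class $E_t$. We have
$$V=V'_{\le t}\oplus V_{>t}\oplus f(U'').$$
The map $g$ vanishes on the last summand, and its restriction to the second lies in $\mathfrak r^{t+1}$. The first summand is isomorphic to a summand of $B$. Let $g_t$ be the restriction of $g$ to it, extended by zero to $B$. The cokernels defining $D_t(g_t)$ are then factors of the modules $F(Y)$. Hence $D_t(g_t)\le E_t$.

*Step 3.* If no projective occurs in $E_h$, then $g_h$ is onto.

Conversely, assume that an epimorphism $B\to C$ exists, and suppose that a projective first occurs in $E_t$. By Steps 1 and 2 there is an epimorphism $g$ such that $D_s=D_s(g)$ satisfies $D_s\le E_s$ for all $s<t$. The path which Proposition 2.3 attaches to $g$ has the terms $[C]-D_s+\theta D_{s-1}-\tau D_{s-2}$ for $s\geq0$, and these are $\le[B]$. Therefore
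$$D_s\ \ge\ \max\{\,D_{s-1},\ [C]-[B]+\theta D_{s-1}-\tau D_{s-2}\,\}.$$
By induction, $D_s=E_s$ for $s<t$, and then $D_t\ge E_t$. So a projective occurs in $D_t$. This is impossible, since $g$ is onto. ∎

The duality between $\operatorname{mod}\Lambda$ and $\operatorname{mod}\Lambda^{\mathrm{op}}$ translates this into a statement about $\mathcal S(\Lambda)$.

**Theorem 6.2.** (A criterion for submodules) *Assume that $\operatorname{Hom}(A,Y)\ne0$ for only finitely many indecomposables $Y$. Put $E_{-2}=E_{-1}=0$ and*
$$E_s=\max\{\,E_{s-1},\ [A]-[B]+\theta^-E_{s-1}-\tau^-E_{s-2}\,\}.$$
*Then $A$ embeds into $B$ if and only if no injective module occurs in any $E_s$.* ∎

**Corollary 6.3.** (Saturation for embeddings) *Let $\Lambda$ be representation-finite, $k$ infinite, and $r\ge1$. If $A^r$ embeds into $B^r$, then $A$ embeds into $B$. If $C^r$ is a factor module of $B^r$, then $C$ is a factor module of $B$.*

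*Proof:* Passing to $r$-fold sums multiplies every $E_s$ by $r$. ∎

## 7. Uniserial Rings and Kleinian Singularities

Finally we show that for $\tau=1$ our rule becomes the classical one.

Let $\mathfrak g$ be a simple complex Lie algebra of type $A$, $D$ or $E$, with fundamental weights $\omega_i$ and simple modules $L(\omega)$. Assume that $k$ is infinite, that all groups $\operatorname{Ext}^1$ in $\mathcal C$ have finite length, and that the nonprojective indecomposables $Z_i$ are indexed by the vertices of the Dynkin diagram in such a way that
$$\tau Z_i=Z_i,\qquad \theta Z_i=\bigoplus_{j\text{ adjacent to }i}Z_j\ \oplus\ (\text{a projective object}).$$
The *weight* of an object $M$ is $\omega(M)=\sum_i[M](Z_i)\,\omega_i$.

We recall the monomial crystal. Choose $\sigma(i)\in\{0,1\}$ with different values on adjacent vertices. Consider finitely supported integer arrays $m=(m_{i,s})$ with $m_{i,s}=0$ unless $s\equiv\sigma(i)\pmod 2$, and put
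$$\operatorname{wt}m=\sum_{i,s} m_{i,s}\,\omega_i,\qquad\varphi_i(m)=\max_s\sum_{r\le s}m_{i,r},\qquad\varepsilon_i(m)=\max_s\Big(-\sum_{r\ge s}m_{i,r}\Big).$$
Let $a^{i,s}$ have the entry $1$ at $(i,s)$ and $(i,s+2)$, and the entry $-1$ at $(j,s+1)$ for $j$ adjacent to $i$. The crystal operators are the following.

- If $\varphi_i(m)>0$, then $\tilde f_im=m-a^{i,s}$, where $s$ is the least index attaining $\varphi_i(m)$.
- If $\varepsilon_i(m)>0$, then $\tilde e_im=m+a^{i,s-2}$, where $s$ is the greatest index attaining $\varepsilon_i(m)$.

By the theorem of Nakajima and Kashiwara [N1], [Ka], an array $m^0\ge0$ is the highest element of a crystal $\mathcal B$ isomorphic to that of $L(\operatorname{wt}m^0)$. By the tensor product rule for crystals, $L(\sum_i a_i\omega_i)\otimes L(\operatorname{wt}m^0)$ is the direct sum of the modules $L(\sum_i a_i\omega_i+\operatorname{wt}m)$, taken over all $m\in\mathcal B$ with $\varepsilon_i(m)\le a_i$ for every $i$.

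**Theorem 7.1.** (Extensions and tensor products) *The weights of the middle terms of exact sequences $0\to A\to B\to C\to0$ are exactly the highest weights of the simple summands of $L(\omega(A))\otimes L(\omega(C))$.*

*Proof:* Grade $C$ by placing the summands $Z_i$ in degree $\sigma(i)$ and the projective summands in degree $0$. A path $p$ gives the array $m_{i,s}=\dot p_s(Z_i)$. Let $m^0$ be the array of $\pi C$. The array of $w^{Z_i,s}$ is $a^{i,s}$.

For all paths considered below, the coefficients of projective objects are nondecreasing in $s$. So the inequalities $p_s\le[A]+p_\infty$ for all $s$ are equivalent to $\varepsilon_i(m)\le[A](Z_i)$ for all $i$.

Let $m$ come from a layering $G$ of $C$. By induction on $s$, we have $G_s(Z_i)=0$ unless $s\equiv\sigma(i)$, so $m$ satisfies the parity condition. If $G\ne0$, part 1 of Lemma 2.1 gives $\varepsilon_i(m)>0$ for some $i$. At the greatest index $s$ attaining $\varepsilon_i(m)$ we have $m_{i,s}<0$. By part 2 of that lemma, $\tilde e_im$ comes from a shorter layering. Induction shows that $m\in\mathcal B$. By Proposition 2.3, the weight of every middle term therefore occurs in the tensor product.

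Conversely, each application of $\tilde f_i$ is a knitting at a record. By Proposition 3.3, with $T=C$, every $m\in\mathcal B$ comes from a realizable path $p$. If $\varepsilon_i(m)\le[A](Z_i)$ for all $i$, then $[A]+p_\infty\geq0$ is the class of an object $B$ for which $(*)$ holds. Proposition 3.4 provides the sequence. ∎

*Example.* Let $\Lambda$ be commutative uniserial of length $n\ge2$, so that $\mathfrak g=\mathfrak{sl}_n$. A module given by a partition has the conjugate partition as its weight, and it is determined by its weight and its length. Littlewood–Richardson coefficients are invariant under conjugation, so we recover the theorem of Green and Klein for infinite $k$.

*Example.* By [A], the hypotheses hold for the reflexive modules over a complete Kleinian singularity $\mathbb C[[x,y]]^G$, with $\mathfrak g$ given by the McKay correspondence. Extensions of reflexive modules are thus governed by tensor products of $\mathfrak g$-modules. This special case is closely related to Nakajima's tensor product varieties [N2].
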